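\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ldim}{\operatorname{ldim}}

\title{Optimal Reencoding of 2-CNF Formulas\\ and the Local Dimension of Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider shrinking a 2-CNF formula with the help of auxiliary variables. Przybocki, Subercaseaux and Heule showed that every 2-CNF formula on $n$ variables has a 2-CNF encoding with $(\frac{\log 3}{4}+o(1))\,n^2/\log n$ clauses, and that the constant cannot be smaller than $1/4$. We close this gap and also find the order of the second term: the worst-case number of clauses is $n^2/(4\log n)+\Theta(n^2\log\log n/\log^2 n)$, and such an encoding can be computed in polynomial time. The proof adapts the extraction of bicliques that was developed for storing and labeling partial orders. We also show that the maximum local dimension of an $n$-element poset is $(1/4+o(1))\,n/\log n$, which matches a lower bound of Lewis.
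\end{abstract}

\section{Introduction}

An \emph{encoding} of a formula $\varphi$ is a formula $\psi$ that may use additional, auxiliary variables. An assignment must satisfy $\varphi$ exactly when it can be extended to an assignment satisfying $\psi$. The basic measure of an encoding is its number of clauses. One would also like to find a small encoding quickly.

The standard way to save clauses is to look for a biclique. If $\varphi$ contains $(x\vee y)$ for all $x\in X$ and $y\in Y$, then these $|X||Y|$ clauses can be replaced by the $|X|+|Y|$ clauses $(x\vee a)$ and $(\bar a\vee y)$, where $a$ is a new variable. This step is called bounded variable addition (BVA)~\cite{MHB}, and it is used for preprocessing in current SAT solvers. Its counterpart for graphs goes back to the rectifier networks of Lupanov~\cite{Lupanov} and Nechiporuk~\cite{Nechiporuk}. See~\cite{KPSS} for optimal biclique partitions of graphs, and~\cite{KPS} for encodings by general CNF formulas.

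\paragraph{2-CNF formulas.}
We require both $\varphi$ and $\psi$ to be 2-CNF formulas. Let $R(n)$ be the smallest $m$ such that every 2-CNF formula on $n$ variables has a 2-CNF encoding with at most $m$ clauses. Przybocki, Subercaseaux and Heule determined its order of growth. All logarithms are binary.

\begin{theorem}[\cite{PSH}]
$\big(\frac14-o(1)\big)\frac{n^2}{\log n}\le R(n)\le\big(\frac{\log 3}{4}+o(1)\big)\frac{n^2}{\log n}$.
\end{theorem}

\noindent They attained $1/4$ for monotone formulas. For general formulas, they showed that $\frac{\log3}{4}\approx 0.396$ is the best constant that their simplification routine followed by BVA can achieve. The true constant was left undetermined. The number of functions expressible in 2-CNF is $2^{(1/2+o(1))n^2}$~\cite{BBL}, so counting cannot raise the lower bound.

\paragraph{Posets.}
The implications between the literals of a 2-CNF formula essentially form a partial order, and partial orders can be compressed. Munro and Nicholson~\cite{MN} stored a poset in $n^2/4+o(n^2)$ bits by repeatedly extracting balanced bicliques. Dul\k{e}ba, Gawrychowski and Janczewski~\cite{DGJ} turned this into reachability labels of $n/3+o(n)$ bits. The key idea is that, by transitivity, the relations between an element and the two halves of a biclique cost only as much as its relations to one half. What remains when no biclique is left is sparse, and can be written down directly. Bonamy, Esperet, Groenland and Scott~\cite{BEGS} later obtained labels of $n/4+o(n)$ bits.

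A different measure of the complexity of a poset $P$ is its local dimension, introduced by Ueckerdt (see~\cite{Kim}). A \emph{partial linear extension} is a linear order on a subset of $P$ that agrees with $P$. A \emph{local realizer} is a family of partial linear extensions such that, whenever $u\not\le v$, one of them lists $v$ before $u$. The \emph{local dimension} $\ldim(P)$ is the least $d$ for which some local realizer uses every element at most $d$ times. Let $D(n)$ be its maximum over all $n$-element posets. Below, the upper bound is due to Kim et al.\ and the lower bound to Lewis.

\begin{theorem}[\cite{Kim,Lewis}]\label{th:known}
$\big(\frac14-o(1)\big)\frac{n}{\log n}\le D(n)\le\big(4+o(1)\big)\frac{n}{\log n}$.
\end{theorem}

\paragraph{Our results.}
We show that in both problems the lower bound has the right constant.

\begin{restatable}{theorem}{mainresult}\label{th:main}
We have
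\[
R(n)=\frac{n^2}{4\log n}+\Theta\Big(\frac{n^2\log\log n}{\log^2 n}\Big).
\]
An encoding that meets the upper bound can be computed in polynomial time.
\end{restatable}

\begin{restatable}{theorem}{secondresult}\label{th:second}
$D(n)=\big(\frac14+o(1)\big)\frac{n}{\log n}$.
\end{restatable}

\noindent The encoding in Theorem~\ref{th:main} needs no operation beyond the usual ones. It is obtained by removing forced literals, equivalent literals and redundant clauses, and then performing BVA steps.

\paragraph{Overview of our approach.}
We first simplify the formula until its implications form the Hasse diagram of a poset. Next, following~\cite{MN,DGJ}, we extract bicliques until few clauses remain. A variable and a biclique can be joined by eight kinds of clauses, and we show that at most two kinds occur. Almost the whole formula is therefore described by $n^2/2+o(n^2)$ bits.

Which two kinds occur depends on the variable and on the biclique, so these bits do not form a fixed matrix. We cut the description of each literal into pieces that come from one small dictionary and carry about $\log n$ bits each. Finally, we use Nechiporuk's device of letting two literals share a piece, so that one clause accounts for about $2\log n$ bits.

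For local dimension we use the same dictionary, but now the cost has to be spread evenly over the elements. We do this with a regular partition, as in~\cite{BEGS}.

\section{Preliminaries}

A \emph{clause} is a disjunction of at most two literals on distinct variables, and a \emph{formula} is a set of clauses. (Insisting on exactly two literals, as in~\cite{PSH}, changes our upper bound by $\Oh(n)$.) A \emph{solution} is a satisfying assignment. For a set $X$ of literals, $\bar X$ is the set of their negations. We assume that $n$ is sufficiently large, and set
\[
k=\lfloor\log n-4\log\log n\rfloor .
\]

A satisfiable formula is \emph{reduced} if:
\begin{enumerate}
\item[(i)] no literal is true in all solutions,
\item[(ii)] no two distinct literals have the same value in all solutions,
\item[(iii)] no clause is a consequence of the other clauses.
\end{enumerate}
The following standard simplification lets us work with reduced formulas.

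\begin{lemma}\label{lem:reduce}
Every satisfiable formula $\varphi$ on $n$ variables is equivalent to $\varphi_0\cup\varphi_1$, where $|\varphi_0|\le 2n$ and $\varphi_1$ is a reduced formula on a subset of the variables. Both can be found in polynomial time.
\end{lemma}

\begin{proof}
For each variable that is constant over all solutions, put a unit clause in $\varphi_0$. Divide the other variables into classes, two variables being in one class if they are always equal or always opposite. Choose a representative of each class, and tie every other member to it by two clauses of $\varphi_0$.

Substitute the constants and the representatives into $\varphi$, and discard the clauses that are identically true. The solutions of the result are exactly the restrictions of the solutions of $\varphi$ to the representatives, so (i) and (ii) hold. Now delete clauses implied by the others, one at a time, until (iii) holds. Every test needed here is an instance of 2-SAT.
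\end{proof}

The \emph{implication graph} has the literals as nodes, and arcs $\bar a\to b$ and $\bar b\to a$ for each clause $(a\vee b)$.

\begin{lemma}\label{lem:hasse}
In a reduced formula, every clause has two literals, and any two variables occur together in at most one clause. The implication graph has no directed cycle. If $a\to b$ is an arc, then there is no directed walk of length at least $2$ from $a$ to $b$.
\end{lemma}

\begin{proof}
A unit clause violates (i), and so do two clauses $(a\vee b)$ and $(a\vee\bar b)$. Two clauses $(a\vee b)$ and $(\bar a\vee\bar b)$ violate (ii), and so does a directed cycle.

Consider an arc $a\to b$ and a longer walk from $a$ to $b$. As there are no cycles, the walk does not use the arc $a\to b$. If it used $\bar b\to\bar a$, then $a$ would imply $\bar a$, contrary to (i). Hence the walk derives $(\bar a\vee b)$ from other clauses, contrary to (iii).
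\end{proof}

\section{Warm-up and dictionaries}

Fix disjoint nonempty sets $S_1,\dots,S_p$, called \emph{sides}, of at most $q$ elements each. Let $U$ be their union. A side is \emph{mixed} for $N\subseteq U$ if it has elements both inside and outside $N$. Let $w(N)$ be the total size of the sides that are mixed for $N$.

Lupanov's method~\cite{Lupanov} cuts a set into strips at fixed positions. We cut its description instead, as in variable-to-fixed length coding, so that sides that are not mixed cost almost nothing.

\begin{lemma}\label{lem:dict}
There is a family $\D$ of nonempty subsets of $U$, called \emph{pieces}, such that:
\begin{enumerate}
\item[(a)] $|\D|\le p(q+2)2^{k+1}$, and every piece has at most $kq$ elements,
\item[(b)] every element belongs to at most $k(q+2)2^{k+1}$ pieces,
\item[(c)] every $N\subseteq U$ is a disjoint union of at most $(w(N)+2p)/k+1$ pieces.
\end{enumerate}
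\end{lemma}

\begin{proof}
We describe $N$ by the answers to yes/no questions. For $j=1,\dots,p$, first ask whether $S_j$ is mixed. If it is, ask for each element of $S_j$, in a fixed order, whether it belongs to $N$. If it is not, ask whether $S_j\subseteq N$. This takes at most $w(N)+2p$ questions, and every element of $N$ is declared to be in $N$ by exactly one answer.

At most $q+2$ different questions concern any one side. Moreover, a question and its answer determine the next question. Therefore a \emph{run} of at most $k$ consecutive answers is determined by its first question and one of fewer than $2^{k+1}$ binary strings. Associate with a run the set of elements that its answers declare to be in $N$. Let $\D$ consist of all nonempty sets obtained in this way from all possible runs.

One answer declares at most $q$ elements, which gives (a). A run that declares an element of $S_j$ starts with a question about some $S_i$ with $j-k<i\le j$, which gives (b). For (c), cut the description of $N$ into runs of length $k$, the last one possibly shorter.
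\end{proof}

We next turn pieces into clauses. The pairing in the proof is due to Nechiporuk~\cite{Nechiporuk}.

\begin{lemma}\label{lem:encode}
Suppose that the sides consist of literals on $n$ variables, $q\le\log n$, and $p=\Oh(n/q)$. For every literal $z$, let $N(z)\subseteq U$ be a set of literals on other variables. Then the formula $\{(z\vee s):s\in N(z)\}$, where $z$ ranges over all literals, has an encoding with
\[
\frac1{2k}\sum_z w(N(z))+\Oh\Big(\frac{n^2}{q\log n}\Big)
\]
clauses. It can be found in polynomial time.
\end{lemma}

\begin{proof}
Split every $N(z)$ into pieces by Lemma~\ref{lem:dict}, and say that $z$ \emph{owns} these pieces. The number of pairs $(z,T)$ such that $z$ owns $T$ is at most
\[
M=\frac1k\sum_z w(N(z))+\Oh\Big(\frac{n^2}{q\log n}\Big).
\]
Also $|\D|=\Oh(n2^k)=\Oh(n^2/\log^4 n)$.

Partition the $2n$ literals into $\Oh(\log^2 n)$ groups of size at most $\lceil n/\log^2 n\rceil$. For each group and each piece $T$, match the owners of $T$ within the group in pairs, leaving at most one unmatched. Introduce a variable $a_T$ for each piece that has an owner. Introduce a variable $b_{z,z'}$ for each pair of literals matched at least once; it is shared by all pieces for which $z$ and $z'$ are matched. The encoding has three types of clauses:
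\begin{description}
\item[type 1] $(\bar a_T\vee s)$ for $s\in T$,
\item[type 2] $(\bar b_{z,z'}\vee z)$ and $(\bar b_{z,z'}\vee z')$,
\item[type 3] $(b_{z,z'}\vee a_T)$ if $z$ and $z'$ are matched for $T$, and $(z\vee a_T)$ if $z$ is an unmatched owner of $T$.
\end{description}

These clauses imply $(z\vee s)$ whenever $z$ owns a piece containing $s$. Conversely, take a solution of the original formula, and set $a_T=\bigwedge_{s\in T}s$ and $b_{z,z'}=z\wedge z'$. Clauses of types 1 and 2 hold by definition. If $a_T$ is false, then some $s\in T$ is false, so all owners of $T$ are true. Thus the clauses of type 3 hold too.

There are at most $kq|\D|=\Oh(n^2/\log^2 n)$ clauses of type 1. Matched literals lie in one group, so there are $\Oh(n^2/\log^2 n)$ clauses of type 2. There are at most $M/2+\Oh(|\D|\log^2 n)=M/2+\Oh(n^2/\log^2 n)$ clauses of type 3. As $q\le\log n$, the total is as claimed. Since $2^k\le n$, all steps take polynomial time.
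\end{proof}

As a warm-up, order the literals arbitrarily and cut the order into sides of size $q=\lfloor\log n\rfloor$. Assign every clause with two literals to the later one. Then $\sum_z w(N(z))\le 2n^2+\Oh(nq)$, and we get $(1+o(1))n^2/\log n$ clauses. This is the bound obtained in~\cite{PSH} without simplification. To gain a factor of four we need a better choice of sides.

\section{Reduced formulas}

We are now given a reduced formula $\varphi$ on at most $n$ variables. Its \emph{clause graph} has $2n$ nodes, namely the literals padded with isolated nodes, and an edge $\{a,b\}$ for every clause $(a\vee b)$. We find bicliques in it with the following theorem of Mubayi and Tur\'an.

\begin{theorem}[\cite{MT}]\label{th:biclique}
There is a constant $c_0>0$ such that, for all large $\nu$, every graph with $\nu$ nodes and $e\ge 8\nu^{3/2}$ edges contains $K_{q,q}$ for every positive integer $q\le c_0\log\nu/\log(\nu^2/e)$. Such a subgraph can be found in polynomial time.
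\end{theorem}

\subsection{Biclique decomposition}

Fix $q=\Theta(\log n/\log\log n)$ so that Theorem~\ref{th:biclique} finds $K_{q,q}$ in every graph with $2n$ nodes and at least $n^2/\log^2 n$ edges. As long as at least $n^2/\log^2 n$ clauses are present, we repeat two steps:
\begin{enumerate}
\item Find sets $X_i$ and $Y_i$ of $q$ literals each, such that $(x\vee y)$ is present for all $x\in X_i$ and $y\in Y_i$. Let $V_i$ be the set of their variables.
\item Remove all clauses that contain a variable of $V_i$.
\end{enumerate}
Let $t$ be the number of iterations. The sets $V_1,\dots,V_t$ are disjoint. Each has exactly $2q$ variables. Indeed, a literal and its negation cannot lie in opposite halves of a biclique, since a clause has two distinct variables. They cannot lie in the same half, by Lemma~\ref{lem:hasse}.

The \emph{sides} are the $4t\le 2n/q$ disjoint sets $X_i,\bar X_i,Y_i,\bar Y_i$. We partition the clauses of $\varphi$ as follows:
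\begin{itemize}
\item $\varphi_{\rm in}$ contains the clauses with both variables in the same $V_i$. There are at most $t\binom{2q}{2}\le qn$ of them.
\item $\varphi_{\rm rest}$ contains the clauses that were never removed. There are fewer than $n^2/\log^2 n$ of them.
\item $\varphi_{\rm out}$ contains all other clauses.
\end{itemize}
A clause of $\varphi_{\rm out}$ removed in iteration $i$ has the form $(z\vee s)$, where the variable of $s$ is in $V_i$ and the variable of $z$ is outside $V_1\cup\dots\cup V_i$. For each such clause we put $s$ in $N(z)$. The next lemma is where transitivity is used.

\begin{lemma}\label{lem:two}
Let $x$ be a variable outside $V_1\cup\dots\cup V_i$. Among the eight pairs $(z,S)$ with $z\in\{x,\bar x\}$ and $S\in\{X_i,\bar X_i,Y_i,\bar Y_i\}$, at most two have $N(z)\cap S\neq\emptyset$.
\end{lemma}

\begin{proof}
Put $L=\bar X_i$ and $H=Y_i$. The implication graph of $\varphi$ has an arc $\ell\to h$ for all $\ell\in L$ and $h\in H$, and the four sides are $L,H,\bar L,\bar H$.

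Let $S\in\{L,H\}$. If $N(z)$ meets $S$, there is an arc from $\bar z$ to $S$. If $N(z)$ meets $\bar S$, there is an arc from $S$ to $z$. So the eight pairs correspond bijectively to the following four kinds of arcs, for each $u\in\{x,\bar x\}$:
\[
u\to L,\qquad L\to u,\qquad u\to H,\qquad H\to u .
\]
It suffices to show that a fixed literal $u$ has arcs of at most one kind. We go through the six combinations, with $\ell,\ell'\in L$ and $h,h'\in H$:
\begin{enumerate}
\item Arcs $u\to\ell$ and $u\to h$ give the walk $u\to\ell\to h$, parallel to $u\to h$.
\item Arcs $\ell\to u$ and $h\to u$ give the walk $\ell\to h\to u$, parallel to $\ell\to u$.
\item Arcs $\ell\to u$ and $u\to h$ give the walk $\ell\to u\to h$, parallel to $\ell\to h$.
\item Arcs $u\to\ell$ and $h\to u$ give the cycle $u\to\ell\to h\to u$.
\item Arcs $\ell'\to u$ and $u\to\ell$ give the walk $\ell'\to u\to\ell\to h$, parallel to $\ell'\to h$, for any $h\in H$.
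\item Arcs $h'\to u$ and $u\to h$ give the walk $\ell\to h'\to u\to h$, parallel to $\ell\to h$, for any $\ell\in L$.
\end{enumerate}
Each case contradicts Lemma~\ref{lem:hasse}.
\end{proof}

\subsection{Encoding}

\begin{lemma}\label{lem:reduced}
Every reduced formula on at most $n$ variables has an encoding with $n^2/(4\log n)+\Oh(n^2\log\log n/\log^2 n)$ clauses, computable in polynomial time.
\end{lemma}

\begin{proof}
At most $n-2qi$ variables lie outside $V_1\cup\dots\cup V_i$, and only their literals $z$ can have $N(z)$ meeting a side of the $i$-th biclique. By Lemma~\ref{lem:two}, each of these variables contributes at most two such sides. Writing $\sigma=2qt$, we obtain
\[
\sum_z w(N(z))\le\sum_{i=1}^t 2q(n-2qi)\le\sigma n-\frac{\sigma^2}2\le\frac{n^2}2 .
\]
We encode $\varphi_{\rm out}$ by Lemma~\ref{lem:encode}, and keep $\varphi_{\rm in}$ and $\varphi_{\rm rest}$ unchanged. The number of clauses is at most
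\[
\frac{n^2}{4k}+\Oh\Big(\frac{n^2}{q\log n}\Big)+qn+\frac{n^2}{\log^2 n}
=\frac{n^2}{4\log n}+\Oh\Big(\frac{n^2\log\log n}{\log^2 n}\Big).\qedhere
\]
\end{proof}

The factor $\log\log n$ in the error term is necessary. We prove the following refinement of the counting bound of~\cite{PSH} in the appendix.

\begin{restatable}{lemma}{lowerbound}\label{lem:lower}
$R(n)\ge\frac{n^2}{4\log n}+\big(\frac38-o(1)\big)\frac{n^2\log\log n}{\log^2 n}$.
\end{restatable}

\section{Local dimension}

We are now given an $n$-element poset $P$. Fix a linear extension $L_0$; the words \emph{earlier} and \emph{later} refer to it. In this section $q\ge2$ is a constant, and the constants hidden in $\Oh(n/q)$ are absolute.

\subsection{Decomposition}

We need Szemer\'edi's regularity lemma. Two disjoint node sets $A$ and $B$ form an \emph{$\varepsilon$-regular} pair if, for all $X\subseteq A$ and $Y\subseteq B$ with $|X|\ge\varepsilon|A|$ and $|Y|\ge\varepsilon|B|$, the edge densities of $(X,Y)$ and $(A,B)$ differ by less than $\varepsilon$.

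\begin{theorem}[\cite{Szemeredi}; see~\cite{BGS} for this form]\label{th:reg}
For all $\varepsilon>0$ and $r$ there is $t_0$ with the following property. Let a graph on $n\ge t_0$ nodes be given, with its nodes divided into $r$ parts. Then the nodes can be partitioned into $V_0,V_1,\dots,V_t$, with $r\le t\le t_0$ and $|V_0|\le\varepsilon n$, so that $V_1,\dots,V_t$ have equal sizes, each of them lies within one part, and all but at most $\varepsilon t^2$ pairs of them are $\varepsilon$-regular.
\end{theorem}

The orientation of a triangle-free graph in the next proof is taken from~\cite{BEGS}.

\begin{lemma}\label{lem:assign}
One can partition $P$ into $p\le 2n/q$ sides of at most $q$ elements, and choose sets $N^-(v)$ and $N^+(v)$ for all $v\in P$, so that:
\begin{enumerate}
\item[(a)] all elements of $N^-(v)\cup N^+(v)$ are incomparable with $v$,
\item[(b)] if $u$ is earlier than $v$ and incomparable with it, then $u\in N^-(v)$ or $v\in N^+(u)$,
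\item[(c)] $w(N^-(v))+w(N^+(v))\le n/4+\Oh(n/q)$ for every $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $r=q^4$, $\delta=1/r$ and $\varepsilon=\delta/2$. Cut $L_0$ into $r$ intervals of nearly equal length, and apply Theorem~\ref{th:reg} to the comparability graph of $P$ with these parts. Call $\{i,j\}\subseteq\{1,\dots,t\}$ \emph{undecided} if $V_i$ and $V_j$ lie in different intervals and form an $\varepsilon$-regular pair of density in $[\delta,1-\delta]$.

The undecided pairs form a triangle-free graph. Suppose that $V_i,V_j,V_l$ give a triangle and appear in this order in $L_0$. By regularity, fewer than $\varepsilon|V_j|$ elements of $V_j$ are above fewer than $\varepsilon|V_i|$ elements of $V_i$, and symmetrically for $V_l$. So some $h\in V_j$ is above a set $X\subseteq V_i$ and below a set $Y\subseteq V_l$, with $|X|\ge\varepsilon|V_i|$ and $|Y|\ge\varepsilon|V_l|$. By transitivity $(X,Y)$ is a biclique. Hence the density of $(V_i,V_l)$ exceeds $1-\varepsilon$, a contradiction.

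By Mantel's theorem, any $s$ indices span at most $s^2/4\le st/4$ undecided pairs. A graph in which any $s$ nodes span at most $ds$ edges, for an integer $d$, has an orientation with out-degrees at most $d$~\cite{Hakimi}. We fix an orientation of the undecided pairs with out-degrees at most $\lceil t/4\rceil$.

Call a pair of elements \emph{bad} in each of the following cases:
\begin{itemize}
\item one of them is in $V_0$, or both are in the same interval,
\item their classes form a pair that is not $\varepsilon$-regular,
\item they are comparable, and their classes form a pair of density below $\delta$,
\item they are incomparable, and their classes form a pair of density above $1-\delta$.
\end{itemize}
There are at most $(\varepsilon+\delta+\varepsilon+\delta/2)n^2\le3\delta n^2$ bad pairs. Let $Z$ be the set of elements that belong to more than $n/q^2$ bad pairs. Then $V_0\subseteq Z$ and $|Z|\le 6n/q^2$. Cut $Z$ and every $V_i\setminus Z$ into sides of size $q$, with at most one smaller side in each. This gives $p\le n/q+t+1\le 2n/q$ sides.

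For $v\in Z$, let $N(v)$ consist of the elements of $Z$ incomparable with $v$. For $v\in V_i\setminus Z$, let $N(v)$ consist of all elements incomparable with $v$, except those in the sets $V_j\setminus Z$ such that $\{i,j\}$ is undecided and oriented from $j$ to $i$. Let $N^-(v)$ and $N^+(v)$ be the earlier and the later elements of $N(v)$. Then (a) and (b) hold.

For $v\in Z$, the sum in (c) is at most $2|Z|$. Let $v\in V_i\setminus Z$. The sides in $Z$ contribute at most $2|Z|$. The sides containing an element that forms a bad pair with $v$ contribute at most $2q\cdot n/q^2$. Any other side $S\subseteq V_j$ that avoids $v$ is entirely earlier or entirely later than $v$, so it is mixed for at most one of the two sets. If $\{i,j\}$ is not undecided, then $v$ is comparable with all of $S$ or with none of it, so $S$ is not mixed. Nor is it mixed if $\{i,j\}$ is oriented from $j$ to $i$. The remaining sides of this kind have total size at most $\lceil t/4\rceil n/t\le n/4+n/q^4$. Finally, the side containing $v$ contributes at most $2q$. This proves (c).
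\end{proof}

\subsection{Building the realizer}

As in~\cite{Kim,Lewis}, elements that behave identically on a small set will share one partial linear extension.

\begin{lemma}\label{lem:realizer}
For every fixed $q\ge2$ and all sufficiently large $n$, every $n$-element poset $P$ satisfies $\ldim(P)\le(1/4+\Oh(1/q))\,n/\log n$.
\end{lemma}

\begin{proof}
Take the sides and the sets from Lemma~\ref{lem:assign}, and split all the sets into pieces by Lemma~\ref{lem:dict}. For $T\in\D$, let $O^-(T)$ consist of all $v$ such that $T$ is one of the pieces of $N^-(v)$. Define $O^+(T)$ in the same way from $N^+$.

The realizer consists of $L_0$ and two lists for each piece $T$:
\[
O^-(T)\text{ followed by }T,\qquad\qquad T\text{ followed by }O^+(T),
\]
where each set is ordered as in $L_0$. These lists are partial linear extensions, because every element of $T$ is incomparable with every element of $O^-(T)\cup O^+(T)$.

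Let $u\not\le v$. If $v$ is earlier than $u$, then $L_0$ lists $v$ before $u$. Otherwise $u$ and $v$ are incomparable, and so $u\in N^-(v)$ or $v\in N^+(u)$. In the first case, $u\in T$ and $v\in O^-(T)$ for some piece $T$. In the second, $v\in T$ and $u\in O^+(T)$ for some piece $T$. Either way, one of the lists has $v$ before $u$. Thus we have a local realizer.

By Lemmas~\ref{lem:dict}(c) and~\ref{lem:assign}(c), an element belongs to at most $(n/4+\Oh(n/q))/k+2$ of the sets $O^\pm(T)$. By Lemma~\ref{lem:dict}(b), it occurs as a member of a piece in at most $2k(q+2)2^{k+1}=o(n/\log n)$ lists. Since $k=(1-o(1))\log n$, the bound follows.
\end{proof}

\section{Conclusions}

We can now assemble both results.

\mainresult*
\begin{proof}
An unsatisfiable formula is encoded by the empty clause. Write a satisfiable one as $\varphi_0\cup\varphi_1$ by Lemma~\ref{lem:reduce}. Keep the at most $2n$ clauses of $\varphi_0$, and encode $\varphi_1$ by Lemma~\ref{lem:reduced}. This takes polynomial time and gives the upper bound. The lower bound is Lemma~\ref{lem:lower}.
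\end{proof}

\secondresult*
\begin{proof}
The constant $q$ in Lemma~\ref{lem:realizer} can be arbitrarily large, which gives the upper bound. The lower bound is in Theorem~\ref{th:known}.
\end{proof}

The auxiliary variables in our encoding can all be introduced by BVA steps.

\begin{theorem}
Every reduced formula on $n$ variables can be transformed by BVA steps into a formula with $(1/4+o(1))\,n^2/\log n$ clauses.
\end{theorem}

\begin{proof}
Consider the encoding from Lemma~\ref{lem:reduced}. Every clause of $\varphi_{\rm out}$ corresponds to exactly one pair $(z,s)$ with $s\in N(z)$, and hence to exactly one piece owned by $z$.

For each variable $b_{z,z'}$, perform a BVA step on the biclique between $\{z,z'\}$ and the union of the pieces for which $z$ and $z'$ are matched. These bicliques share no clause. Up to negating the new variable, the step creates the clauses of type 2, together with $(b_{z,z'}\vee s)$ for all $s$ in that union.

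Then, for each owned piece $T$, perform a step on the biclique between $T$ and the set consisting of its unmatched owners and the variables $b_{z,z'}$ of its matched pairs. These bicliques again share no clause. The steps replace them by the clauses of types 1 and 3, so we arrive at the encoding from Lemma~\ref{lem:reduced}.
\end{proof}

Thus BVA has the best possible leading constant once the formula is reduced. We have not determined the constant in the second term of $R(n)$, which is at least $3/8-o(1)$. The error term in our bound on $D(n)$ comes from the regularity lemma and is very weak, and it would be interesting to find its true order.

\appendix
\section{The second term of the lower bound}

We count encodings up to renaming of the auxiliary variables, using a spanning forest as is usual for networks.

\lowerbound*
\begin{proof}
Let $m=\max\{R(n),\lceil n^{3/2}\rceil\}$. Lemmas~\ref{lem:reduce} and~\ref{lem:reduced} give $m\le n^2/\log n$. For a graph $G$ on the $n$ variables, consider the formula with a clause $(u\vee v)$ for each edge $uv$. The assignment in which only $u$ and $v$ are false is a solution exactly when $uv$ is not an edge. So these $2^{\binom n2}$ formulas need distinct encodings, and each has one with at most $m$ clauses.

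View an encoding as a multigraph whose nodes are its variables and whose edges are its clauses with two literals. The encoding is satisfiable, so we may delete every component that contains no original variable. Let $a$ be the number of auxiliary variables that remain, and put $\nu=n+a$. Choose a spanning forest in which each tree contains exactly one original variable, its root. The forest has $a$ edges, so $a\le m$. Order the children of every node, and rename the auxiliary variables in preorder. For given $a$, there are at most $4^\nu$ such forests, and $4^a$ ways to choose the signs in their clauses.

At most $m-a$ other clauses are chosen from $2\nu^2$ possible ones. With $\lambda=\min\{1,m/\nu^2\}$, the number of ways to choose them is at most
\[
\sum_{j\le m-a}\binom{2\nu^2}{j}\le\lambda^{-(m-a)}(1+\lambda)^{2\nu^2}\le\lambda^{-(m-a)}e^{2m}.
\]
Since $\nu\le 2m$ and $a$ has at most $m+1$ possible values,
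\[
\binom n2\le\Oh(m)+\max_{0\le a\le m}\,(m-a)\max\Big\{0,\log\frac{\nu^2}{m}\Big\}.
\]

Put $\Lambda=\log m-2\log\log m\ge\frac12\log m$, and write $\nu=ym/\log m$. Then $\log(\nu^2/m)=\Lambda+2\log y$. If $y\le1$, the term being maximized is at most $m\Lambda$. If $y>1$, then $\nu>m/\log m\ge 2n$, so $a\ge\nu/2$ and $a\Lambda\ge ym/4$. In this case the term is at most
\[
m\Lambda+m(2\log y-y/4)\le m\Lambda+\Oh(m).
\]
Hence $\binom n2\le m(\Lambda+\Oh(1))$. From $n\le m\le n^2/\log n$ we get $\Lambda\le2\log n-3\log\log n$, and therefore
\[
m\ge\frac{\binom n2}{2\log n-3\log\log n+\Oh(1)}
=\frac{n^2}{4\log n}+\Big(\frac38-o(1)\Big)\frac{n^2\log\log n}{\log^2 n}.
\]
In particular $m>\lceil n^{3/2}\rceil$, so $m=R(n)$.
\end{proof}

\end{document}
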